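# Hard spheres beyond the spectral threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best known condition for absence of a phase transition in the hard-sphere model on $\mathbb R^d$ is that the activity lie below the spectral threshold $\lambda_{\rm spec}$ of Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller. We prove uniqueness of the Gibbs measure, exponential spatial mixing, analyticity of the pressure and a uniform spectral gap beyond $\lambda_{\rm spec}$ in every dimension $d\ge2$. The gain is a factor exponentially large in $d$. In units of the inverse excluded volume, the bound rises from $7.559\ldots$ to $8$ for $d=2$, and from $11.604\ldots$ to $12$ for $d=3$.

## 1. Introduction

We scale the exclusion distance to $1$. Let $B(x)$ be the closed unit ball about $x$, let $A=\mathbf 1_{B(0)}$, and let $v=|B(0)|$.

For a bounded Borel set $\Lambda\subset\mathbb R^d$, the hard-sphere measure $\mu_\Lambda$ at activity $\lambda$ is the Poisson process of intensity $\lambda$ on $\Lambda$, conditioned on all pairwise distances exceeding $1$. Its partition function is $Z_\Lambda(\lambda)$. A boundary condition only deletes part of $\Lambda$, so a statement about all $\Lambda$ covers all boundary conditions.

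### Previous results

Hofer-Temmel [1] used disagreement percolation to prove uniqueness of the Gibbs measure, with exponential decay of boundary effects and pair correlations. His result holds below the critical intensity $\lambda_b$ of the Boolean model, which satisfies $\lambda_bv\to1$ as $d\to\infty$. Helmuth, Perkins and Petti [2] reached $\lambda v<2$. Michelen and Perkins [3, 4] reached $\lambda v<e$, and then went somewhat further using a connective constant.

The current record is due to Göbel, Jenssen, Michelen, Pappik, Perkins and Schiller [5]. Building on a spectral gap of Kondratiev, Kuna and Ohlerich [6], they prove uniqueness, strong spatial mixing and analyticity for
$$\lambda<\lambda_{\rm spec}:=\Big(\max_k\,(-\hat A(k))\Big)^{-1}.$$
They also show that $\lambda_{\rm spec}v=(e/2+o(1))^{d/2}$ [5, Proposition 1.2].

### The new result

**Theorem 1.** For every $d\ge2$ there is $\lambda_*(d)>\lambda_{\rm spec}(d)$ such that the following hold for each $0<\lambda\le\lambda_*(d)$.

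1. The birth–death dynamics for $\mu_\Lambda$ has a spectral gap bounded below uniformly in $\Lambda$.
2. There are $C,c>0$ such that, for all bounded Borel sets $U,\Lambda,\Lambda'$ and all events $E$ determined by the configuration in $U$,
$$|\mu_\Lambda(E)-\mu_{\Lambda'}(E)|\le C(1+\operatorname{diam}U)^{2d}\,e^{-c\operatorname{dist}(U,\Lambda\triangle\Lambda')}.$$
3. The infinite-volume Gibbs measure is unique, and its truncated pair correlation function decays exponentially.
4. The pressure is analytic at $\lambda$.

The following values of $\lambda_*$ are admissible.

| Dimension | Previous bound $\lambda_{\rm spec}v$ | New bound $\lambda_*v$ |
|---|---|---|
| $d=2$ | $7.559\ldots$ | $8$ |
| $d=3$ | $11.604\ldots$ | $12$ |
| all sufficiently large $d$ | $(1.1658\ldots+o(1))^d$ | $1.167^d$ |

In particular, $\lambda_*\ge e^{d/1000}\lambda_{\rm spec}$ for large $d$. Hence there is an absolute constant $c_0>0$ with
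$$\lambda_*(d)\ge(1+c_0)^d\,\lambda_{\rm spec}(d)\qquad\text{for all }d\ge2 .$$

The gain in the base is small, but it shows that $\lambda_{\rm spec}$ does not give the correct exponential order of the uniqueness region. We have not optimised the constants or computed the dimension from which the last row applies.

### Method

The threshold $\lambda_{\rm spec}$ arises by discarding a nonnegative second-order term from a Bochner identity. We use that term in two ways.

In fixed dimension (Section 3), we use it to move to a configuration with one more particle. The discrete gradient vanishes on the ball about that particle, and this penalises the critical Fourier modes.

In high dimension (Section 5), we use it to control the part of the free volume that new particles cover quickly. The remaining part is sparse. An inequality for positive solutions of the heat equation (Section 4) shows that functions supported there have exponentially little mass at the critical frequencies.

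Section 6 deduces statements 2–4 from statement 1.

## 2. Preliminaries

Unmarked norms and inner products are those of real $L^2(\mathbb R^d)$. We use $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$ and put $\nu=d/2$.

### Bessel functions

For $m\ge0$ let
$$\mathcal J_m(t)=\Gamma(m+1)(2/t)^mJ_m(t)=\prod_{n\ge1}\big(1-t^2/j_{m,n}^2\big),$$
and put $\varphi=\mathcal J_\nu$ and $\omega=\mathcal J_{\nu-1}$. Then $\hat A(k)=v\varphi(|k|)$. The uniform probability measure $\sigma_r$ on the sphere of radius $r$ has transform $\omega(r|k|)$.

We use the following standard facts [7].

* **(B1)** We have $j_{m,1}>m$. So on $[0,m]$ the function $\mathcal J_m$ is positive and decreasing, and $\log\mathcal J_m(t)$ is concave in $t^2$.
* **(B2)** Since $|J_m|\le1$, we have $|\mathcal J_m(t)|\le\Gamma(m+1)(2/t)^m$.
* **(B3)** For fixed $q\in(0,1)$, Debye's formula gives, as $m\to\infty$,
$$-\tfrac1m\log\mathcal J_m\big(m\sqrt{1-q^2}\big)\to\ell-q+\log(1+q),\qquad \ell:=1-\log2=0.306852\ldots$$
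* **(B4)** The moduli of the successive extrema of $\mathcal J_m$ decrease strictly. Indeed, $y=\mathcal J_m$ satisfies $(y^2+y'^2)'=-2(2m+1)y'^2/t$.

### The dynamics

Fix $\Lambda$, and let $\mathbb E$ denote expectation over $\eta\sim\mu_\Lambda$. The *free set* of $\eta$ is
$$F=F(\eta)=\{x\in\Lambda:\operatorname{dist}(x,\eta)>1\}.$$
Let $\Pi=\{(x,z)\in F^2:|x-z|>1\}$. We write $\eta\pm z$ for adding or removing a point.

The Georgii–Nguyen–Zessin identity states that
$$\mathbb E\sum_{z\in\eta}\Phi(z,\eta-z)=\lambda\,\mathbb E\int_F\Phi(z,\eta)\,dz.\tag{1}$$
Since $F(\eta+z)=F(\eta)\setminus B(z)$, it implies
$$\mathbb E\int_F\sum_{z\in\eta}\Phi(x,z,\eta-z)\,dx=\lambda\,\mathbb E\iint_\Pi\Phi(x,z,\eta)\,dx\,dz.\tag{2}$$

For a bounded measurable function $f$ of the configuration, put
$$u_x(\eta)=f(\eta+x)-f(\eta)\quad(x\in F),\qquad u_x(\eta)=0\quad(x\notin F).$$
We regard $u=u(\eta)$ as an element of $L^2(\mathbb R^d)$. The birth–death generator is
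$$Lf(\eta)=\lambda\int_Fu_x(\eta)\,dx+\sum_{z\in\eta}\big(f(\eta-z)-f(\eta)\big).$$
The number of particles in $\Lambda$ is bounded. By (1), $L$ is therefore a bounded self-adjoint operator on $L^2(\mu_\Lambda)$, with Dirichlet form
$$\mathcal E(f,f)=-\mathbb E[fLf]=\lambda\,\mathbb E\|u\|^2 .$$
Its kernel consists of the constants.

The next lemma is the known Bochner identity [6, 8]. For $(x,z)\in\Pi$ put $h_{xz}=u_x(\eta+z)-u_x(\eta)$, and let
$$Q=\lambda\,\mathbb E\iint_\Pi h_{xz}^2\,dx\,dz .$$

**Lemma 2.** We have
$$\lambda^{-1}\mathbb E(Lf)^2=\mathbb E\big[\|u\|^2+\lambda\langle u,A*u\rangle\big]+Q.\tag{3}$$
If $\gamma>0$ and the right side is at least $\gamma\,\mathbb E\|u\|^2$ for every bounded $f$, then the spectral gap of $-L$ is at least $\gamma$.

*Proof.* For $x\in F$, direct subtraction gives
$$Lf(\eta+x)-Lf(\eta)=-u_x-\lambda(A*u)(x)+\lambda\int_{F\setminus B(x)}h_{xz}\,dz+\sum_{z\in\eta}\big(u_x(\eta-z)-u_x(\eta)\big).$$
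Multiply by $-u_x(\eta)$, integrate over $F$ and take expectations. The left side becomes $-\lambda^{-1}\mathcal E(f,Lf)=\lambda^{-1}\mathbb E(Lf)^2$. By (2), the last two terms on the right contribute
$$\lambda\,\mathbb E\iint_\Pi\big(-u_x(\eta)+u_x(\eta+z)\big)h_{xz}=Q .$$
This proves (3).

The hypothesis of the second statement says that $L^2\ge\gamma(-L)$. So the spectrum of $-L$ avoids $(0,\gamma)$. ∎

## 3. The spectral gap in fixed dimension

Let $0<\rho\le\frac12$ and $r\ge1+\rho$. Let $\kappa$ be the largest $\sigma_r$-measure of a ball of radius $\rho$. This is the measure of a cap of angular radius $\arcsin(\rho/r)$. For $a,b>0$ and $\alpha\in\mathbb R$, define
$$M(t)=c_1+\lambda v\,\varphi(t)+b\,\varphi(\rho t)\,\omega(rt)-a\big(\omega(rt)-\alpha\big)^2,\qquad c_1=1-\frac{b^2}{4\lambda v\rho^d}\Big(\frac1a+\kappa\Big).$$

**Proposition 3.** Suppose that $M(t)\ge\gamma>0$ for all $t\ge0$. Then the spectral gap is at least $\gamma$ for every $\Lambda$, at activity $\lambda$ and at every smaller activity.

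*Proof.* Let $q$ be the uniform probability density on the ball of radius $\rho$ about $0$, and put $W=(b/\lambda)\,q*\sigma_r$. Then $W=0$ almost everywhere on $B(0)$, and
$$\|W\|^2\le\|W\|_1\|W\|_\infty\le\frac{b^2\kappa}{\lambda^2v\rho^d}.$$

In the form $\langle u,W*u\rangle$, substitute $u_x(\eta)=u_x(\eta+z)-h_{xz}$. Using (2) and the inequality $-Wu_zh\le h^2+\frac14W^2u_z^2$, we obtain
$$\begin{aligned}
\lambda\,\mathbb E\langle u,W*u\rangle
&=\lambda\,\mathbb E\iint_\Pi W(x-z)\,u_z(\eta)\big(u_x(\eta+z)-h_{xz}\big)\\
&\le\mathbb E\sum_{z\in\eta}u_z(\eta-z)\,(W*u(\eta))(z)+Q+\frac{b^2\kappa}{4\lambda v\rho^d}\,\mathbb E\|u\|^2 .
\end{aligned}\tag{4}$$

If $z\in\eta$, then $u(\eta)$ vanishes on $B(z)$, so $(q*u)(z)=0$. Thus
$$(W*u)(z)=\frac b\lambda\,(q*\tilde u)(z),\qquad\text{where }\tilde u=\sigma_r*u-\alpha u .$$
The balls of radius $\rho$ about the points of $\eta$ are disjoint. By Jensen's inequality,
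$$v\rho^d\sum_{z\in\eta}(q*\tilde u)(z)^2\le\|\tilde u\|^2 .$$
Also $\mathbb E\sum_{z\in\eta}u_z(\eta-z)^2=\lambda\,\mathbb E\|u\|^2$ by (1). By the arithmetic–geometric mean inequality, the first term in the last line of (4) is therefore at most
$$a\,\mathbb E\|\tilde u\|^2+\frac{b^2}{4a\lambda v\rho^d}\,\mathbb E\|u\|^2 .$$

Rearranging (4) gives
$$Q\ge\mathbb E\big[\lambda\langle u,W*u\rangle-a\|\tilde u\|^2-(1-c_1)\|u\|^2\big].$$
By Plancherel, the right side of (3) is at least $(2\pi)^{-d}\,\mathbb E\int M(|k|)\,|\hat u(k)|^2dk$. Lemma 2 now applies.

At activity $\theta\lambda$ with $0<\theta<1$, use the parameters $\theta a$ and $\theta b$. The resulting function is at least $\theta M+(1-\theta)c_1$. This is at least $\gamma$, because $c_1\ge\lim_{t\to\infty}M(t)\ge\gamma$. ∎

### A strict improvement in every dimension

Take $\lambda=\lambda_{\rm spec}$. By (B4), the function $1+\lambda v\varphi$ is nonnegative and vanishes at a single point $t_*$. It tends to $1$ at infinity.

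Choose $\rho$ small and $r\ge1+\rho$ so that $\varphi(\rho t_*)\,\omega(rt_*)>0$. Set $\alpha=\omega(rt_*)$ and $a=Kb$. Then
$$M=1+\lambda v\varphi+b\,p-\frac{b^2\kappa}{4\lambda v\rho^d},\qquad p(t)=\varphi(\rho t)\omega(rt)-K\big(\omega(rt)-\alpha\big)^2-\frac1{4K\lambda v\rho^d}.$$
Fix $K$ so large that $p(t_*)>0$.

On a neighbourhood of $t_*$ we have $p\ge p(t_*)/2$. Off that neighbourhood, $p$ is bounded and $1+\lambda v\varphi$ is bounded away from zero. Hence $\inf M>0$ for small $b>0$.

Since $\varphi$ is bounded, $\inf M$ stays positive when $\lambda$ is slightly increased. This proves statement 1 of Theorem 1 for some $\lambda_*>\lambda_{\rm spec}$.

### Dimensions two and three

Take $\rho=1/3$, $r=4/3$ and the following parameters.

| $d$ | $\lambda v$ | $b$ | $a$ | $\alpha$ | $\kappa$ | $c_1\ge$ |
|---|---|---|---|---|---|---|
| 2 | 8 | 3/4 | 5/2 | 0.25 | $\pi^{-1}\arcsin\frac14$ | 0.9239 |
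| 3 | 12 | 1 | 16 | 0.12 | $\frac12\big(1-\frac{\sqrt{15}}4\big)$ | 0.9559 |

We check that $M\ge10^{-3}$ in both cases.

For $d=2$ we have $\varphi(t)=2J_1(t)/t$ and $\omega=J_0$.

* The first two minima of $\varphi$ are $-0.13228$ and $-0.04001$, at $5.136$ and $11.62$.
* The first five extrema of $\omega$ on $(0,\infty)$ are $-0.40276$, $0.30012$, $-0.24970$, $0.21836$, $-0.19647$. They occur at $3.832$, $7.016$, $10.17$, $13.32$, $16.47$.

For $d=3$ we have $\varphi(t)=3(\sin t-t\cos t)/t^3$ and $\omega(t)=(\sin t)/t$.

* The first two minima of $\varphi$ are $-0.08617$ and $-0.01956$, at $5.763$ and $12.32$.
* The first five extrema of $\omega$ on $(0,\infty)$ are $-0.21723$, $0.12837$, $-0.09133$, $0.07091$, $-0.05797$. They occur at $4.493$, $7.725$, $10.90$, $14.07$, $17.22$.

Each row below covers the interval from the previous endpoint (initially $0$) to the listed endpoint. On that interval,
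$$\varphi(t)\ge X,\qquad \varphi(t/3)\,\omega(4t/3)\ge Y,\qquad|\omega(4t/3)-\alpha|\le Z,$$
and so $M\ge c_1+\lambda vX+bY-aZ^2$.

To obtain $X,Y,Z$, bound each factor by its values at the endpoints and at any interior extremum, and round outwards. The factor $\varphi(t/3)$ is positive and decreasing for $t\le10.5$. The unbounded intervals use (B4).

**Case $d=2$.**

| up to | $X$ | $Y$ | $Z$ | $M\ge$ |
|---|---|---|---|---|
| 3.3 | 0.133 | −0.403 | 0.75 | 0.279 |
| 3.6 | 0.053 | −0.343 | 0.593 | 0.211 |
| 3.9 | −0.014 | −0.200 | 0.491 | 0.059 |
| 4.2 | −0.0661 | −0.0886 | 0.3603 | 0.004 |
| 4.35 | −0.0863 | 0.020 | 0.224 | 0.123 |
| 4.5 | −0.1027 | 0.068 | 0.159 | 0.090 |
| 4.65 | −0.1154 | 0.109 | 0.100 | 0.057 |
| 4.8 | −0.1244 | 0.143 | 0.049 | 0.029 |
| 4.95 | −0.1300 | 0.169 | 0.025 | 0.009 |
| 5.1 | −0.1322 | 0.1862 | 0.0431 | 0.001 |
| 5.25 | −0.1323 | 0.1943 | 0.0502 | 0.004 |
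| 5.4 | −0.1315 | 0.1906 | 0.0502 | 0.008 |
| 5.7 | −0.1280 | 0.153 | 0.046 | 0.009 |
| 6.0 | −0.1138 | 0.098 | 0.079 | 0.071 |
| 6.3 | −0.0923 | 0.037 | 0.181 | 0.131 |
| 6.6 | −0.0661 | −0.022 | 0.290 | 0.168 |
| 7.2 | −0.0379 | −0.106 | 0.459 | 0.014 |
| 9 | 0 | −0.109 | 0.500 | 0.217 |
| ∞ | −0.0401 | −0.050 | 0.447 | 0.066 |

**Case $d=3$.**

| up to | $X$ | $Y$ | $Z$ | $M\ge$ |
|---|---|---|---|---|
| 0.6 | 0.964 | 0.89 | 0.88 | 1.02 |
| 1.5 | 0.792 | 0.44 | 0.777 | 1.24 |
| 3.9 | 0.108 | −0.218 | 0.338 | 0.205 |
| 4.2 | 0.048 | −0.143 | 0.290 | 0.043 |
| 4.35 | 0.022 | −0.093 | 0.233 | 0.258 |
| 4.5 | −0.001 | −0.065 | 0.201 | 0.232 |
| 4.8 | −0.0385 | −0.037 | 0.167 | 0.010 |
| 5.1 | −0.0646 | 0.013 | 0.102 | 0.027 |
| 5.4 | −0.0801 | 0.051 | 0.048 | 0.008 |
| 5.55 | −0.0842 | 0.076 | 0.010 | 0.019 |
| 5.7 | −0.0860 | 0.082 | 0.008 | 0.004 |
| 5.85 | −0.0862 | 0.085 | 0.009 | 0.005 |
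| 6.0 | −0.0859 | 0.080 | 0.009 | 0.003 |
| 6.3 | −0.0839 | 0.063 | 0.019 | 0.006 |
| 6.6 | −0.0754 | 0.039 | 0.054 | 0.043 |
| 6.9 | −0.0622 | 0.013 | 0.096 | 0.075 |
| 7.2 | −0.0462 | −0.011 | 0.139 | 0.081 |
| 7.5 | −0.0289 | −0.029 | 0.175 | 0.090 |
| 10.5 | −0.0119 | −0.046 | 0.212 | 0.047 |
| ∞ | −0.0196 | −0.015 | 0.178 | 0.198 |

By Proposition 3, the gap is at least $10^{-3}$ for $\lambda v\le8$ when $d=2$, and for $\lambda v\le12$ when $d=3$.

## 4. An inequality for positive solutions of the heat equation

Let $G_s$ be the centred Gaussian density with covariance $(s/d)I$, so that $\hat G_s(k)=e^{-s|k|^2/(4\nu)}$.

For every nonzero $g\in L^2$, the function $s\mapsto\log\langle g,G_s*g\rangle$ is convex. We need a quantitative strengthening when $g\ge0$. For $0\le y<1$ define
$$H(y)=\log\frac{1+y}{1-y}-y,\qquad R(y)=\frac y{1-y^2}.$$
Both are increasing bijections onto $[0,\infty)$. They satisfy
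$$H'(y)=\frac{1+y^2}{1-y^2},\qquad(\log R)'(y)=\frac{H'(y)}y .$$

**Lemma 4.** Let $g\ge0$ be a nonzero, compactly supported function in $L^2$, and put
$$\psi(s)=-\frac1\nu\log\frac{\langle g,G_s*g\rangle}{\|g\|^2}.$$
Then for every $s>0$ we have $s\psi'(s)<1$ and
$$H\big(s\psi'(s)\big)\le\psi(s).\tag{5}$$
Consequently, if $0<y_1<y_0<1$ and $\psi(s_0)\ge H(y_0)$, then
$$\psi(s_1)\ge H(y_1)\qquad\text{for }s_1=s_0\,R(y_1)/R(y_0).\tag{6}$$

The differentiation formulas in the proof are familiar from the theory of entropic interpolations [9, 10].

*Proof.* Let $P_t=e^{t\Delta}$ and $\Phi(t)=\langle g,P_tg\rangle$. Put $T=s/(2d)$, so that $G_s*g=P_Tg$. Put $n=-\Phi'(T)/\Phi(T)>0$, so that $s\psi'(s)=nT/\nu$.

For $0<t<T$ define
$$a_t=P_tg,\qquad b_t=P_{T-t}g,\qquad\pi_t=\frac{a_tb_t}{\Phi(T)},\qquad \beta_t=\log b_t,\qquad D(t)=\int|\nabla \beta_t|^2\pi_t .$$
Each $\pi_t$ is a probability density with Gaussian decay, and $\pi_{T-t}=\pi_t$. Since $g$ has compact support, $\log a_t$, $\log b_t$ and their derivatives grow at most polynomially, locally uniformly in $t$. This justifies the differentiations and integrations by parts below.

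First,
$$\int\nabla\log a_t\cdot\nabla\log b_t\;\pi_t=-\frac{\langle a_t,\Delta b_t\rangle}{\Phi(T)}=n .$$
Taking $t=T/2$, and applying Cauchy–Schwarz for general $t$, we get
$$D(T/2)=n,\qquad D(t)\,D(T-t)\ge n^2.\tag{7}$$

Next, $\partial_t\beta=-\Delta \beta-|\nabla \beta|^2$. For smooth $\chi_t$ whose derivatives grow at most polynomially,
$$\frac d{dt}\int\chi\,\pi=\int(\partial_t\chi+\Delta\chi+2\nabla \beta\cdot\nabla\chi)\,\pi .$$
The choices $\chi=\beta$ and $\chi=|\nabla \beta|^2$ give
$$\frac d{dt}\int \beta\,\pi=D,\qquad D'=2\int\|\nabla^2\beta\|_{\rm HS}^2\,\pi\ge\frac2d\Big(\int\Delta \beta\;\pi\Big)^2=\frac{(D+n)^2}\nu.\tag{8}$$
The last equality uses $\int\Delta \beta\,\pi=-\int\nabla \beta\cdot\nabla\pi=-(D+n)$.

Let $0\le\tau<T/2$ and $y=2n\tau/\nu$. Integrating the differential inequality from $T/2$ gives
$$\frac1{D(T/2+\tau)+n}\le\frac{1-y}{2n}.$$
Thus $y<1$ and $D(T/2+\tau)\ge n(1+y)/(1-y)$. The function $D\mapsto D+n^2/D$ increases on $[n,\infty)$, so (7) yields
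$$D(T/2+\tau)+D(T/2-\tau)\ge n\Big(\frac{1+y}{1-y}+\frac{1-y}{1+y}\Big)=2nH'(y).$$
Integrating over $\tau$, we obtain
$$\int_0^TD\ge\nu\int_0^{nT/\nu}H'(y)\,dy .$$

On the other hand, the first formula in (8) and Jensen's inequality give, for $0<t<T/2$,
$$\int_t^{T-t}D=\int\log\frac{a_t}{b_t}\;\pi_t\le\log\frac{\|a_t\|^2}{\Phi(T)}\le\log\frac{\|g\|^2}{\Phi(T)}=\nu\psi(s).$$
Letting $t\downarrow0$ proves $nT/\nu<1$ and (5).

Finally, put $y(s)=H^{-1}(\psi(s))$. Then (5) says that $sH'(y)y'\le y$, that is, $\frac d{ds}\log R(y(s))\le1/s$. So $R(y(s))/s$ is nonincreasing, which gives (6). ∎

We also need to pass from indicator functions to general functions. The following level-set argument is in the spirit of Bilu and Linial [11].

**Lemma 5.** Let $U$ be a bounded Borel set, let $s>0$ and let $0<\theta<1$. Suppose that $\langle\mathbf 1_P,G_s*\mathbf 1_P\rangle\le\theta|P|$ for all Borel $P\subset U$. Then
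$$\langle g,G_s*g\rangle\le\theta\big(1+\log(1/\theta)\big)\|g\|^2\qquad\text{for all }g\in L^2(U).$$

*Proof.* We may assume $g\ge0$. Put $m(t)=|\{g>t\}|$ and $I(t,t')=\langle\mathbf 1_{g>t},G_s*\mathbf 1_{g>t'}\rangle$. Then
$$\langle g,G_s*g\rangle=\int_0^\infty\!\!\int_0^\infty I(t,t')\,dt\,dt',\qquad\|g\|^2=\int_0^\infty2t\,m(t)\,dt .$$
Since $I\le m(\max(t,t'))$, the region $t'/t\notin[\theta,1/\theta]$ contributes at most $\theta\|g\|^2$.

Convolution by $G_s$ is positive semidefinite, so Cauchy–Schwarz gives
$$I\le\theta\sqrt{m(t)m(t')}\le\frac\theta2\Big(\frac{t\,m(t)}{t'}+\frac{t'm(t')}t\Big).$$
The remaining region therefore contributes at most $\theta\log(1/\theta)\|g\|^2$. ∎

## 5. The spectral gap in high dimension

Throughout this section $d$ is sufficiently large and $0<\lambda v\le1.167^d$. All asymptotic estimates are uniform in $\lambda$ and in the sets involved. Fix
$$s_2=0.0032,\qquad\delta=e^{-0.3038\,\nu},\qquad\varepsilon=e^{-0.0029\,\nu}.$$
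For a bounded Borel set $F$, define
$$V_F(x)=\frac\lambda8\int_FG_{s_2}(x-y)\,\big|(F\cap B(y))\setminus B(x)\big|\,dy .$$
When $F$ is the free set, $V_F(x)$ measures how quickly births compatible with $x$ cover the free volume near $x$.

**Lemma 6.** We have
$$Q\ge\mathbb E\int_F\big(V_F(x)-\tfrac14\big)u_x^2\,dx .$$

*Proof.* Put
$$w(x,z,\eta)=\frac18\int_{F(\eta)\cap B(z)}G_{s_2}(x-y)\,dy\in[0,\tfrac18].$$
Since $u_x(\eta)^2\le2h_{xz}^2+2u_x(\eta+z)^2$, we have
$$h_{xz}^2\ge w\,u_x(\eta)^2-2w\,u_x(\eta+z)^2 .$$
Integrate over $\Pi$, and apply (2) to the last term. This gives
$$Q\ge\mathbb E\int_Fu_x^2\Big(\lambda\int_{F\setminus B(x)}w(x,z,\eta)\,dz-2\sum_{z\in\eta}w(x,z,\eta-z)\Big)dx .$$
By Fubini, the first term in the bracket is $V_F(x)$.

The set $F(\eta-z)\cap B(z)$ consists of points within distance $1$ of $z$ and of no other particle. These sets are disjoint as $z$ ranges over $\eta$. So the sum is at most $1/8$. ∎

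**Proposition 7.** For every bounded Borel set $F$ and every $u\in L^2(F)$,
$$-\lambda\langle u,A*u\rangle\le\tfrac14\|u\|^2+\int V_F\,u^2 .$$

Together with Lemmas 2 and 6, this gives a spectral gap of at least $1/2$. It therefore proves statement 1 of Theorem 1 with $\lambda_*v=1.167^d$.

*Proof.* We bound the negative part of $\lambda\hat A$ by Gaussians, and then split $F$ into three pieces.

**Step 1: the negative part.** Let $N$ be the positive semidefinite operator with Fourier multiplier $\max(-\lambda\hat A,0)$. Put
$$\Theta=\lambda v\,\Gamma(\nu+1)(2/\nu)^\nu=\lambda v\,e^{-(\ell+o(1))\nu}.$$
Since $2\log1.167-\ell=0.002019\ldots$, we have $\Theta\le e^{0.00205\,\nu}$.

Write $|k|=\nu y$. By (B1) and (B2), the multiplier of $N$ vanishes for $y\le1$ and is at most $\Theta y^{-\nu}$ for $y>1$. For $1\le y\le\sqrt2$ and $0<s\le1$ we have $\log y\ge s(y^2-1)/4$. For $y>\sqrt2$ the multiplier is at most $\Theta2^{-\nu/2}=o(1)$. Hence $\|N\|\le\Theta$, and
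$$\langle g,Ng\rangle\le e^{(0.00205+s/4)\nu}\,\langle|g|,G_s*|g|\rangle+o(1)\|g\|^2\qquad(0<s\le1).\tag{9}$$

**Step 2: the sparse part of $F$.** Let $S$ be the uniform probability density on the shell $\{1-1/d\le|x|\le1\}$. This shell has volume at least $v/2$. Define
$$F_1=\{y\in F:(S*\mathbf 1_F)(y)\le\delta\}.$$

We first show that, with $s_0=1.224$,
$$\hat G_{s_0}\le\hat S+2\delta.\tag{10}$$
The value $\hat S(k)$ is an average of $\omega(r|k|)$ over radii $r\le1$. By (B1) and (B2), $\omega\ge-e^{-(\ell+o(1))\nu}\ge-\delta$. So $\hat S\ge-\delta$.

Let $t_1=(\nu-1)\sqrt{1-0.08^2}$. By (B3) and direct substitution,
$$\omega(t_1)=e^{-(0.30381\ldots+o(1))\nu},\qquad e^{-s_0t_1^2/(4\nu)}=e^{-(0.30404\ldots+o(1))\nu}.$$
The second quantity is thus at most $\min(\omega(t_1),\delta)$. This proves (10) for $|k|\ge t_1$. For $|k|\le t_1$, fact (B1) gives
$$\hat S(k)\ge\omega(|k|)\ge\omega(t_1)^{|k|^2/t_1^2}\ge\hat G_{s_0}(k).$$
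So (10) holds everywhere.

Now let $g\in L^2(F_1)$ be nonnegative and nonzero. From $2g(x)g(y)\le g(x)^2+g(y)^2$ we get $\langle g,S*g\rangle\le\delta\|g\|^2$. By (10),
$$\langle g,G_{s_0}*g\rangle\le3\delta\|g\|^2\le e^{-\nu H(0.287)}\|g\|^2,$$
because $H(0.287)=0.30358\ldots$.

Apply (6) with $y_0=0.287$ and $y_1=0.15$. Here $s_1=0.60054\ldots$ and $H(0.15)>0.15228$, so
$$\langle g,G_{s_1}*g\rangle\le e^{-0.15228\,\nu}\|g\|^2 .$$
Since $0.00205+s_1/4<0.15219$, inequality (9) gives
$$\langle g,Ng\rangle\le o(1)\|g\|^2\qquad\text{for all }g\in L^2(F_1).\tag{11}$$

**Step 3: few unit balls contain almost all shell neighbours of a point.** Let $F'=F\setminus F_1$. For $y\in F'$ put
$$Y_y=\{z\in F:1-1/d\le|z-y|\le1\},\qquad X_y=\{x:|Y_y\setminus B(x)|<|Y_y|/d\}.$$
Then $|Y_y|\ge\delta v/2$. We claim that
$$\int_{X_y}G_{s_2}(x-y)\,dx\le\varepsilon.\tag{12}$$

Translate so that $y=0$. Let $z$ be uniform on $Y_0$, with mean $m$, and write $\mathbf E$ for expectation. Among sets of given volume, a ball minimises the second moment about the centroid. Hence
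$$\mathbf E|z-m|^2\ge\frac d{d+2}(\delta/2)^{2/d}\ge0.735,$$
since $e^{-0.3038}=0.738\ldots$. As $|z|\le1$, it follows that $|m|^2\le0.265$.

If $x\in X_0$, then $|x|\le2$. So $|x-z|\le3$ always, and $|x-z|\le1$ with probability at least $1-1/d$. Thus $\mathbf E|x-z|^2\le1+8/d$. Since $\mathbf E|z|^2\ge1-2/d$, we get
$$|x|^2-2x\cdot m\le10/d .$$
The left side of (12) is therefore at most
$$e^{10}\int e^{-d(|x|^2-2x\cdot m)}G_{s_2}(x)\,dx=e^{10}(1+2s_2)^{-\nu}\exp\Big(\frac{4\nu s_2|m|^2}{1+2s_2}\Big).$$
Using $\log(1+t)\ge t/(1+t)$, this is at most
$$e^{10}\exp\Big(-\frac{2s_2(1-0.53)}{1+2s_2}\,\nu\Big)\le e^{10-0.00298\,\nu}\le\varepsilon .$$
This proves (12).

**Step 4: splitting $F'$.** Let
$$F_2=\Big\{x\in F':\int_{F'}G_{s_2}(x-y)\,\mathbf 1_{x\notin X_y}\,dy\le\varepsilon\Big\},\qquad F_3=F'\setminus F_2 .$$

For $P\subset F_2$, split the pairs $(x,y)\in P^2$ according to whether $x\in X_y$. By (12) and the definition of $F_2$,
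$$\langle\mathbf 1_P,G_{s_2}*\mathbf 1_P\rangle\le2\varepsilon|P| .$$
Lemma 5 gives $\langle g,G_{s_2}*g\rangle\le O(d)\,\varepsilon\|g\|^2$ on $L^2(F_2)$. Since $0.00205+s_2/4=0.00285<0.0029$, inequality (9) gives
$$\langle g,Ng\rangle\le o(1)\|g\|^2\qquad\text{for all }g\in L^2(F_2).\tag{13}$$

If $y\in F'$ and $x\notin X_y$, then $|(F\cap B(y))\setminus B(x)|\ge\delta v/(2d)$. So for $x\in F_3$,
$$V_F(x)\ge\frac{\lambda v\,\varepsilon\delta}{16d}=\frac{\lambda v\,e^{-0.3067\,\nu}}{16d}\ge3\Theta,\tag{14}$$
because $\ell>0.3068$.

**Step 5: conclusion.** Put $u_i=u\mathbf 1_{F_i}$. Since $N$ is positive semidefinite, (11), (13) and (14) give
$$-\lambda\langle u,A*u\rangle\le\langle u,Nu\rangle\le3\sum_{i=1}^3\langle u_i,Nu_i\rangle\le o(1)\|u\|^2+3\Theta\|u_3\|^2\le\tfrac14\|u\|^2+\int V_F\,u^2 .$$
∎

## 6. Consequences of a uniform spectral gap

Fix $d$ and $\lambda$, and assume the gap is at least $\gamma>0$ for every bounded Borel $\Lambda$. We prove statements 2–4 of Theorem 1.

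These implications are established for general repulsive potentials in [5], and they parallel the lattice theory of Dobrushin and Shlosman [12]. We include short proofs for hard spheres. Constants may depend on $d$, $\lambda$ and $\gamma$.

### Decay of covariances

Let $|f|,|g|\le1$, where $f$ and $g$ are determined by the configurations in bounded sets $U$ and $U'$ respectively. We claim that
$$|\operatorname{Cov}_{\mu_\Lambda}(f,g)|\le C(1+|U|+|U'|)\,e^{-c\operatorname{dist}(U,U')}.\tag{15}$$

Construct the dynamics from a space-time Poisson process of proposed births, with intensity $\lambda$. Give every proposal and every initial particle an independent exponential lifetime of mean $1$. A proposal is accepted if no living particle lies within distance $1$.

Let $n\ge1$ be an integer with $2n<\operatorname{dist}(U,U')$. Run a second process that uses only the initial particles and proposals within distance $n$ of $U$.

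Suppose the two processes differ in $U$ at time $t$. Tracing the disagreement backwards produces $n$ proposals at decreasing times, the first in $U$, with consecutive distances at most $1$. The expected number of such chains is at most
$$\lambda|U|(\lambda v)^{n-1}\frac{t^n}{n!}.$$
For $t=n/(e^2\lambda v)$, this is at most $|U|e^{-n}/v$.

The same holds for $U'$. Given the initial state, the two truncated processes are independent. Hence
$$\big|e^{tL}(fg)-(e^{tL}f)(e^{tL}g)\big|\le4(|U|+|U'|)\,e^{-n}/v .$$
The spectral gap gives $|\operatorname{Cov}(e^{tL}f,e^{tL}g)|\le e^{-2\gamma t}$. By stationarity, these two bounds prove (15).

### Spatial mixing

By comparing both measures with $\mu_{\Lambda\cap\Lambda'}$, we may assume $\Lambda'\subset\Lambda$. Cut $\Lambda\setminus\Lambda'$ into pieces along the unit grid, and remove the pieces one at a time.

Removing a piece $U'$ amounts to conditioning on $\eta\cap U'=\emptyset$. This event has probability at least $e^{-\lambda}$. By (15), the probability of $E$ changes by at most
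$$Ce^{\lambda}(2+|U|)\,e^{-c\operatorname{dist}(U,U')}.$$
Summing over the pieces, and halving $c$, proves statement 2.

### Uniqueness and pair correlations

Inside a box, every Gibbs measure is a mixture of measures $\mu_\Lambda$ in which $\Lambda$ differs from the box only within distance $1$ of its boundary. Let the box grow. Statement 2 shows that these measures converge on every local event, uniformly, to a single limit. So the Gibbs measure is unique, and it inherits (15).

By the Georgii–Nguyen–Zessin identity, the truncated pair correlation at $|x-y|>1$ equals
$$\lambda^2\operatorname{Cov}\big(\mathbf 1_{\eta\cap B(x)=\emptyset},\,\mathbf 1_{\eta\cap B(y)=\emptyset}\big).$$
This decays exponentially by (15), which proves statement 3.

### Analyticity

For $\zeta\in\mathbb C$ put
$$\mathcal W(\Lambda)=\frac{Z_\Lambda(\lambda(1+\zeta))}{Z_\Lambda(\lambda)}=\mathbb E_{\mu_\Lambda}(1+\zeta)^{|\eta|}.$$
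Tile space by congruent cubes of diameter less than $1$, called cells. Each cell holds at most one particle.

For a cell $K$, let $D$ be a large box of cells centred at $K$. Let $U$ be the set of points of $D$ within distance $1$ of $D^c$. Let $n$ be the number of cells within distance $1$ of $D$, including those in $D$, and put $\theta=1/(16n)$.

By statement 2, we can fix the size of $D$ so that, for every $\Lambda$, the laws of $\eta\cap U$ under $\mu_\Lambda$ and $\mu_{\Lambda\setminus K}$ are within $\theta/2$ in total variation. Then take $|\zeta|$ so small that $(1+|\zeta|)^n-1\le\theta/10$.

We prove by induction on the number of cells meeting $\Lambda$ that
$$\mathcal W(\Lambda)\ne0,\qquad\Big|\frac{\mathcal W(\Lambda)}{\mathcal W(\Lambda\setminus K)}-1\Big|\le\theta\quad\text{for every cell }K .$$
The case $\Lambda=\emptyset$ is trivial, and we need only consider cells $K$ meeting $\Lambda$.

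Condition on $\xi=\eta\cap D$. The rest of the configuration has law $\mu_{\Lambda_\xi}$, where
$$\Lambda_\xi=(\Lambda\setminus D)\setminus\bigcup_{z\in\xi}B(z)$$
depends only on $\xi\cap U$. Therefore
$$\frac{\mathcal W(\Lambda)}{\mathcal W(\Lambda\setminus D)}=\mathbb E_{\mu_\Lambda}\big[(1+\zeta)^{|\xi|}\,r(\xi)\big],\qquad r(\xi)=\frac{\mathcal W(\Lambda_\xi)}{\mathcal W(\Lambda\setminus D)}.$$
The same formula, with the same function $r$, holds for $\Lambda\setminus K$.

Pass from $\Lambda\setminus D$ to $\Lambda_\xi$ one cell at a time. There are at most $n$ steps. By the induction hypothesis, each multiplies $\mathcal W$ by a quotient of two numbers within $\theta$ of $1$. So
$$|r-1|\le(1-\theta)^{-2n}-1\le\tfrac14 .$$
Dropping the factor $(1+\zeta)^{|\xi|}$ changes each of the two expectations by at most $\theta/8$. The two expectations of $r$ differ by at most $\theta/4$.

Thus $\mathcal W(\Lambda)/\mathcal W(\Lambda\setminus D)$ and $\mathcal W(\Lambda\setminus K)/\mathcal W(\Lambda\setminus D)$ differ by at most $\theta/2$, and both have modulus at least $1/2$. This completes the induction.

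So $Z_\Lambda$ has no zeros in a disc about $\lambda$ that does not depend on $\Lambda$. On this disc the functions $|\Lambda|^{-1}\log Z_\Lambda$ are holomorphic. Their real parts are uniformly bounded above, since $|Z_\Lambda(z)|\le e^{|z||\Lambda|}$, and their values at the centre lie in $[0,\lambda]$. They are therefore locally uniformly bounded.

Along growing cubes, these functions converge to the pressure at positive real activities [13]. Vitali's theorem now proves statement 4, and completes the proof of Theorem 1. ∎
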